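\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}
\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newcommand\rwd{\operatorname{\bf rw}}
\newcommand\twd{\operatorname{\bf tw}}
\newcommand\cost{\operatorname{cost}}
\newcommand\T{\mathcal T}
\begin{document}
\title{The Optimal Slope of Tree-width versus Rank-width\\ in $H$-minor-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that a graph of rank-width $k$ with no $K_r$-minor has tree-width $O(k+r^{9/2})$. Thus the coefficient of the rank-width is an absolute constant, whichever minor is excluded. If $H$ is excluded as a topological minor, then the coefficient is $O(\Delta(H))$, and this is best possible for every $H$ of maximum degree $\Delta(H)\ge4$. We also give a tight bound for graphs of bounded genus.
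\end{abstract}

\section{Introduction}

The tree-width $\twd(G)$ and the rank-width $\rwd(G)$ of a graph satisfy $\rwd(G)\le\twd(G)+1$ \cite{Oum}, and complete graphs show that no converse holds in general. Fomin, Oum, and Thilikos~\cite{FOT} found a linear converse
\begin{equation}\label{eq:old}
 \twd(G)\le f(r)\rwd(G)
\end{equation}
for graphs with no $K_r$-minor, with $f(r)=2^{O(r\log\log r)}$, and for graphs with no $K_r$ topological minor, with $f(r)=2^{O(r\log r)}$.

Better coefficients follow from later work. The clique count of Lee and Oum~\cite{LO} gives $f(r)=2^{O(r)}$. The lower bound on the mim-width of degenerate graphs (see Mengel~\cite{Mengel}) implies $\twd(G)=O(d\rwd(G))$ for $d$-degenerate $G$. This gives $f(r)=O(r\sqrt{\log r})$ for minors and $f(r)=O(r^2)$ for topological minors. The factor $\sqrt{\log r}$ is easily removed by a theorem of Duchet and Meyniel~\cite{DM}, which Campbell et al.~\cite{Campbell} and Dallard, Gollin, and Munaro~\cite{DGM} use in the same way to compare tree-width with the Hadwiger number. The resulting orders $r$ and $r^2$ cannot be lowered in \eqref{eq:old}, because of $K_{r-1}$ and of $K_{t,t}$ with $t=\lfloor r^2/8\rfloor$.

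Both examples have rank-width $1$, so they say nothing about how fast the tree-width can grow with the rank-width. In this paper we determine that rate up to an absolute constant. For minors and for topological minors alike, it is smaller by a factor of order $r$ than the best possible coefficient in \eqref{eq:old}.

\medskip
Our theorems are listed below. Here $G$ has rank-width at most $k$, where $k\ge1$, and all hidden constants are absolute.
\begin{itemize}
\item Theorem~\ref{thm:genus}: If $G$ has Euler genus at most $g$, then
\[\twd(G)=O(k+\sqrt{gk}).\]
This is tight for all $g$ and $k$.
\item Theorem~\ref{thm:minor}: If $G$ has no $K_r$-minor, then
\[\twd(G)=O\bigl(k+rk^{7/9}+r\log^{O(1)}r\bigr)=O(k+r^{9/2}).\]
There are examples of tree-width $\Omega(k+rk^{1/2})$ for all $r\ge5$ and all $k$.
\item Theorem~\ref{thm:top}: If $G$ has no topological minor $H$, where $H$ has maximum degree $\Delta\ge1$ and $h=|V(H)|+|E(H)|$, then
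\[\twd(G)=O\bigl(\Delta k+hk^{7/9}+h\log^{O(1)}h\bigr).\]
For $H=K_r$ this is $O(rk+r^{11/2})$. The term $\Delta k$ is necessary whenever $\Delta\ge4$.
\end{itemize}
The upper bounds hold even when $k$ bounds only the sim-width of $G$. We do not determine the best exponent in the middle terms; for minors it lies between $1/2$ and $7/9$.

The degeneracy and Duchet--Meyniel arguments look at the edges near a single cut of a rank-decomposition. We also use the rest of the graph. We take many paths across one cut, join the dense spots of the cut by disjoint trees, and then fold the paths so that each crosses the cut many times. The folded paths and suitable pieces of the trees form a dense minor. The structure theorem for graph minors is not needed.

\section{Definitions}

Graphs are finite and simple, and logarithms are binary. ``Disjoint'' means vertex-disjoint. Two disjoint subgraphs \emph{touch} if an edge joins them. A \emph{$K_r$-model} is a family of $r$ disjoint, connected, pairwise touching subgraphs, called \emph{branch sets}.

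\paragraph{Rank-width and sim-width.}
Take a subcubic tree whose leaves are the vertices of $G$. Each of its edges splits $V(G)$ into two parts $V_1,V_2$. The \emph{rank-width}~\cite{OS} is at most $k$ if, for some such tree, all the $V_1\times V_2$ submatrices of the adjacency matrix have rank at most $k$ over $\mathrm{GF}(2)$. The \emph{sim-width}~\cite{KKST} is at most $k$ if, for some such tree, no induced matching of $G$ consists of $k+1$ edges between a pair $V_1,V_2$. An induced matching gives an identity submatrix, so the sim-width is at most the rank-width.

\paragraph{Well-linked sets.}
A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. The orders of $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ have the same sum as those of $(A,B)$ and $(A',B')$.

To \emph{link} two sets of size $m$ is to join them by $m$ disjoint paths, possibly trivial. A set $W$ is \emph{well-linked} if any two of its subsets of equal size can be linked. We use the following standard facts.
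\begin{enumerate}[(W1)]
\item $W$ is well-linked if and only if every separation $(A,B)$ has order at least $\min(|W\cap A|,|W\cap B|)$. This is Menger's theorem.
\item If $W$ is well-linked and $W'\subseteq W$, then $W\setminus W'$ is well-linked in $G-W'$: add $W'$ to both sets to be linked. We therefore always choose linking paths to meet $W$ only in their ends.
\item If disjoint paths, possibly trivial, start in a well-linked set of $G$ and otherwise avoid $G$, then their last vertices are well-linked in the union of $G$ and the paths.
\item Every graph $G$ has a well-linked set of size at least $\twd(G)/4$; see~\cite{HW}.
\end{enumerate}

\paragraph{Tangles.}
A \emph{tangle of order $\kappa$} is a set $\T$ of separations of order less than $\kappa$ with two properties. It contains $(A,B)$ or $(B,A)$ for every such separation, and no three members $(A_i,B_i)$ satisfy $G[A_1]\cup G[A_2]\cup G[A_3]=G$. We call $A$ the \emph{small side} of $(A,B)\in\T$. A tangle of a subgraph induces one of the same order in the whole graph. A graph with no tangle of order greater than $b$, where $b\ge2$, has branch-width at most $b$~\cite{RS10}.

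Suppose that every separation $(A,B)$ has order at least $\beta\min(|W\cap A|,|W\cap B|)$, where $0<\beta\le1$. Then the separations of order less than $\beta|W|/3$ with $|W\cap A|<|W|/3$ form a tangle, \emph{the tangle of $W$}. A member of order $j$ has at most $j/\beta$ vertices of $W$ in its small side.

A set $T$ is \emph{free} for a tangle of order $\kappa$ if $2|T|<\kappa$ and no member of order less than $|T|$ has $T$ in its small side.

\section{Tree-width and chains}

In this section we arrange a graph of large tree-width as a chain of well-linked pieces. Our chains are a form of the path-of-sets systems of Chekuri and Chuzhoy~\cite{CC}, with hairs as in Chuzhoy and Tan~\cite{CT}. The bounds in those papers lose a polylogarithmic factor, whereas for a short chain we can afford to lose only a constant. So we give proofs, beginning with well-known properties of free sets.

\begin{LEM}\label{lem:free}
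Let $\T$ be a tangle of order $\kappa$ in $G$.
\begin{enumerate}[(a)]
\item If $T$ is free and $2|T|+2<\kappa$, then there is $(A,B)\in\T$ of order $|T|$ such that $T\subseteq A$ and $T\cup\{v\}$ is free for every $v\notin A$.
\item If $(A,B)\in\T$ and $T\supseteq A\cap B$ is free, then $T\subseteq B$ and $T$ is well-linked in $G[B]$.
\item Let $(A,B)\in\T$ have minimum order subject to $Y\subseteq A$, and let this order be less than $\kappa/2$. Then $A\cap B$ is free, and $G[A]$ has $|A\cap B|$ disjoint paths from $Y$ to $A\cap B$.
\end{enumerate}
\end{LEM}
\begin{proof}
(a) Consider the members of order $|T|$ with $T$ in the small side; $(T,V(G))$ is one. For two of them, $(A\cap A',B\cup B')$ has order at least $|T|$, so $(A\cup A',B\cap B')$ is again such a member. Take one whose small side contains all the others.

(b) If $T\not\subseteq B$, then $(A\cup T,B)$ contradicts freeness. Suppose that a separation $(P,Q)$ of $G[B]$ violates (W1) for $T$. Then $(A\cup P\cup T,Q)$ and $(A\cup Q\cup T,P)$ have order less than $|T|$. Hence $P$, $Q$ and $A$ are all small sides, which is impossible.

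(c) Suppose that $(A',B')\in\T$ has smaller order and $A\cap B\subseteq A'$. Then the separator of $(A\cup A',B\cap B')$ lies in $A'\cap B'$, contrary to minimality. The paths exist by minimality and Menger's theorem.
\end{proof}

The partition argument in the next proof adapts an idea of Chekuri and Chuzhoy~\cite{CC} to vertex cuts.

\begin{LEM}\label{lem:hair}
There is a constant $\varepsilon>0$ with the following property. Let $W$ be well-linked in $G$ and partitioned into at most three sets $W_i$ of equal size, and let $1\le n\le\varepsilon|W|$. Then there are subgraphs $S,X$ meeting in an $n$-set $U$, and $n$-sets $W_i'\subseteq W_i\setminus V(X)$, such that $U$ is well-linked in $X$ and $U\cup\bigcup_iW_i'$ is well-linked in $S$.
\end{LEM}
\begin{proof}
Let $w=|W|$, which is large. We may assume that $G$ is a minimal subgraph in which $W$ is well-linked. We regard edge sets $F\subseteq E=E(G)$ as subgraphs. Let $\partial F$ be the set of vertices of $F$ that belong to $W$ or are incident with $E\setminus F$, and let $b(F)=|\partial F|$.

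\medskip\noindent
\emph{Step 1: no edge set $F$ has a tangle of order greater than $2b(F)+2$.}

Otherwise apply Lemma~\ref{lem:free}(c) in $F$ with $Y=\partial F$, obtaining $(A,B)$. By (a), (b) and (W2), there is $v\in B\setminus A$ such that $A\cap B$ is well-linked in $F[B]-v$. A linkage between two subsets of $W$, directed from one to the other, meets $F[B]$ in disjoint subpaths with both ends in $A\cap B$. Replace these by paths of $F[B]-v$ linking their first vertices to their last vertices, and discard any cycles. Thus $W$ is well-linked in $G-v$, a contradiction.

\medskip
Put $\theta=w/400$. Let $\cost(F)$ be the minimum of $\sum b(F_i)$ over all partitions of $F$ into sets with $b(F_i)\le\theta$. It is subadditive, and $\cost(F)=b(F)$ if $b(F)\le\theta$.

\medskip\noindent
\emph{Step 2: for an absolute $\gamma>0$, some $F$ has $b(F)\le w/100$ and $\cost(F)\ge b(F)+\gamma w$.}

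First, $\cost(E)\ge2w$. Indeed, by (W1) a part $F_i$ shares at least $|W\cap V(F_i)|$ vertices with the other parts. So $|\partial F_i\setminus W|$ is at least the number of vertices of $W$ that lie only in $F_i$, and every other vertex of $W$ is counted at least twice.

By Step 1, $G$ has branch-width at most $2w+2$. Hence $E$ can be split recursively into two parts, down to single edges, with $b\le4w$ for all sets that occur. Let $F_0$ be a minimal such set of cost at least $8w$, or $F_0=E$ if there is none. In both cases
\[b(F_0)+w\le\cost(F_0)\le16w.\]
Take an optimal partition of $F_0$ and consider the incidences $v\in\partial F_i$. A vertex with exactly one incidence lies in $\partial F_0$. So we can form at least $w/3$ disjoint pairs of incidences, each pair at a common vertex. Put the parts into $K=6401$ bins, each with $\sum b(F_i)\le2\theta$. Some two bins together contain at least $\gamma w$ of the pairs, where $\gamma=1/(3K^2)$. Let $F$ be the union of their parts. By optimality, $\cost(F)$ is the sum of $b$ over these parts. So $\cost(F)\le w/100$ and $b(F)\le\cost(F)-\gamma w$.

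\medskip\noindent
\emph{Step 3: for an absolute $\beta>0$, some $F$ has $\theta<b(F)\le w/100$, and each of its separations $(P,Q)$ has order at least $\beta\min(|\partial F\cap P|,|\partial F\cap Q|)$.}

Let $g(x)=x+\gamma x^2/w$ and $\alpha=\gamma/1600$. By Step 2 there is a minimal $F$ with $x=b(F)\le w/100$ and $\cost(F)>g(x)$. Then $x>\theta$. Split $F$ into nonempty sets $F_1,F_2$ that share $z$ vertices, and let $x_i=b(F_i)$ with $x_1\le x_2$. We have $x\le x_1+x_2\le x+2z$.

Suppose that $z\le\alpha x_1$. Then $x\ge x_2+(1-2\alpha)x_1$, so $x^2-x_1^2-x_2^2\ge x_1x_2\ge x_1w/800$. By minimality,
\[\cost(F)\le g(x_1)+g(x_2)\le g(x)+2\alpha x_1-\gamma x_1/800=g(x),\]
a contradiction. So $z>\alpha x_1$. Given $(P,Q)$, apply this to the edges inside $P$ and the remaining edges. Their boundaries contain $\partial F\setminus Q$ and $\partial F\setminus P$ respectively, so $\beta=\alpha/2$ works.

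\medskip\noindent
\emph{Step 4: construction of $S$ and $X$.}

In the tangle of $W$, take $(A,B)$ of minimum order with $V(F)\subseteq A$, and put $Z=A\cap B$. Then $|Z|\le b(F)\le w/100$. The edge set of $G[A]$ has $b\le2|Z|$. It contains $F$, and so has a tangle of order at least $\beta\theta/3$. Hence $|Z|=\Omega(w)$ by Step 1.

Take $|Z|$ disjoint paths in $G[A]$ from $V(F)$ to $Z$, each meeting $V(F)$ only in its first vertex. These first vertices lie in $\partial F$. For a trivial path this holds because, by minimality, every vertex of $Z$ has a neighbor outside $A$. If $\varepsilon$ is small, repeated use of Lemma~\ref{lem:free}(a) selects $n$ of the first vertices that are free for the tangle of $\partial F$ in $F$. By (b), applied to $(\emptyset,V(F))$, they are well-linked in $F$. Let $X$ be the union of $F$ and the $n$ selected paths, and let $U\subseteq Z$ be the set of their last vertices. By (W3), $U$ is well-linked in $X$.

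Finally, use (a) in the tangle of $W$ to extend $Z$ to a free set by $n$ vertices from each $W_i$. This is possible since $|Z|+3n\le w/10$ and $|W_i|\ge w/3$. By (b) and (W2), $S=G[B]-(Z\setminus U)$ is as required.
\end{proof}

The following lemma is a variant of the reduction lemma for element-connectivity, due to Hind and Oellermann~\cite{HO} and Chekuri and Korula~\cite{CK}. Given vertex sets $(T_i)_{i\in I}$ and $Z\subseteq I$, write $T_Z=\bigcup_{i\in Z}T_i$. A \emph{$Z$-separation} is a separation $(P,Q)$ with $T_Z\subseteq P$ and $T_{I\setminus Z}\subseteq Q$.

\begin{LEM}\label{lem:trees}
Let $f$ be an integer function on a family $\mathcal F$ of subsets of $I$. Suppose that whenever $Z,Z'\in\mathcal F$ intersect, $Z\cap Z'$ and $Z\cup Z'$ belong to $\mathcal F$ and
\[f(Z\cap Z')+f(Z\cup Z')=f(Z)+f(Z').\]
Suppose also that every $Z$-separation of $G$ with $Z\in\mathcal F$ has order at least $f(Z)$. Then $G$ has disjoint trees such that, for each $Z\in\mathcal F$, at least $f(Z)$ of them meet both $T_Z$ and $T_{I\setminus Z}$.
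\end{LEM}
\begin{proof}
We allow the sets $T_i$ to overlap and use induction on the number of edges. If there are no edges, take the single vertices. Otherwise it suffices to show that deleting or contracting an edge $uv$ preserves the hypothesis.

If both fail, then $G\setminus uv$ has a $Z$-separation $(P,Q)$ of order less than $f(Z)$, and $G$ has a $Z'$-separation $(P',Q')$ of order $f(Z')$ with $u,v\in P'\cap Q'$. If $Z$ and $Z'$ intersect, then $(P\cap P',Q\cup Q')$ is a $(Z\cap Z')$-separation of $G$ and $(P\cup P',Q\cap Q')$ is a $(Z\cup Z')$-separation of $G$. If they are disjoint, then $(P\cap Q',Q\cup P')$ is a $Z$-separation and $(Q\cap P',P\cup Q')$ is a $Z'$-separation of $G$. In either case the two orders sum to less than $f(Z)+f(Z')$, a contradiction.
\end{proof}

A \emph{chain} of length $\ell$ and width $n$ consists of subgraphs $S_1,\dots,S_\ell$, called \emph{layers}, and disjoint $n$-sets $A_0,\dots,A_\ell$, such that
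\begin{itemize}
\item $V(S_i)\cap V(S_{i+1})=A_i$, and nonconsecutive layers are disjoint;
\item $A_{i-1}\cup A_i$ is well-linked in $S_i$.
\end{itemize}
It is \emph{hairy} if there are also disjoint subgraphs $H_1,\dots,H_\ell$ such that
\begin{itemize}
\item $H_i$ meets the union of the layers in an $n$-set $B_i\subseteq V(S_i)\setminus(A_{i-1}\cup A_i)$;
\item $B_i$ is well-linked in $H_i$, and $A_{i-1}\cup A_i\cup B_i$ is well-linked in $S_i$.
\end{itemize}
By (W2), we may shrink any $A_i$ or $B_i$ by deleting vertices.

\begin{LEM}\label{lem:chain}
There is a constant $c$ such that, if $W$ is well-linked in $G$ and $|W|\ge(2\ell)^cn$, then $G$ has a hairy chain of length $\ell$ and width $n$ with $A_0\subseteq W$.
\end{LEM}
\begin{proof}
Two halves of $W$ give a chain of length $1$. We show that a layer $S_i$ can be replaced by two layers, at the loss of a constant factor in width. Whenever we apply Lemma~\ref{lem:hair} inside a subgraph, the vertices of $W_i\setminus W_i'$ are deleted from the neighboring subgraphs.

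Apply Lemma~\ref{lem:hair} twice in $S_i$ and shrink. For some $m$ proportional to the width, we obtain a subgraph $S$, disjoint subgraphs $X_1,X_2$ meeting $S$ in $6m$-sets $U_1,U_2$, and $2m$-sets $A'\subseteq A_{i-1}$, $A''\subseteq A_i$. The four sets are disjoint, their union is well-linked in $S$, and $U_j$ is well-linked in $X_j$.

Apply Lemma~\ref{lem:trees} in $S$ to the three sets $T=A'\cup A''$, $U_1$ and $U_2$. Here $\mathcal F$ consists of the singletons and $f$ is the size of the corresponding set. We get disjoint trees that cover the three sets, each meeting at least two of the sets and none of them twice. Let $p_j$ of the trees meet both $T$ and $U_j$. The number of trees that miss $T$ is $6m-p_1=6m-p_2\ge2m$. Since $p_1+p_2\ge4m$, we have $p_1=p_2\ge2m$.

If fewer than $m$ trees join $A'$ to $U_1$, or fewer than $m$ join $A''$ to $U_2$, then at least $m$ join $A'$ to $U_2$ and at least $m$ join $A''$ to $U_1$. So by symmetry the trees contain $3m$ disjoint paths: $m$ from $A'$ to $U_1$, $m$ from $U_1$ to $U_2$, and $m$ from $U_2$ to $A''$. Delete from $X_j$ the vertices of $U_j$ that are not ends of these paths. Add the first $2m$ paths to $X_1$ and the others to $X_2$. By (W3), this gives the two layers.

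Doing this for the odd layers and then for the even layers doubles the length and loses a constant factor. After $\lceil\log\ell\rceil$ doublings, Lemma~\ref{lem:hair} supplies the hairs, again first for the odd layers and then for the even layers.
\end{proof}

The next lemma is the only place where the sim-width is used.

\begin{LEM}\label{lem:rows}
There is a constant $c$ with the following property. If $G$ has sim-width at most $k$ and $\twd(G)\ge cn$, then $G$ has a chain of length $5$ and width $3n$, and $n$ disjoint paths in $S_4$ from $A_3$ to $A_4$ that meet $A_3\cup A_4$ only in their ends. Moreover, each path has a distinguished edge, and among any $k+1$ distinguished edges some two touch.
\end{LEM}
\begin{proof}
The chain exists by (W4) and Lemma~\ref{lem:chain}. A tree witnessing the sim-width has an edge whose two parts $V_1,V_2$ each contain at least $n$ vertices of $A_3$. By symmetry $|V_2\cap A_4|\ge n$. Link $n$ vertices of $V_1\cap A_3$ to $n$ vertices of $V_2\cap A_4$, and distinguish on each path an edge between $V_1$ and $V_2$.
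\end{proof}

We call these paths \emph{rows}, and we keep this name when they are extended or concatenated.

\section{Graphs with no $K_r$-minor}\label{sec:minor}

We now turn the $n$ rows of Lemma~\ref{lem:rows} into a large complete minor. Throughout this section $n$ is large and $s=\lceil n/k\rceil$. We write $a\lesssim b$ if $a\le b\,(\log n)^{O(1)}$, with an absolute exponent.

A \emph{column} for a set of rows is a tree of maximum degree $\lesssim1$ with the following properties. Its nodes are disjoint connected subgraphs of $G$ that avoid the rows, and adjacent nodes touch. Each row is \emph{attached} to one node that it touches, and at most $s$ rows are attached to any node.

We first construct $t\gtrsim s$ disjoint columns for a constant fraction of the rows. Then we fold the rows. The first lemma is a bounded-degree version of the dominating set argument of Duchet and Meyniel~\cite{DM}.

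\begin{LEM}\label{lem:forest}
Let $\Gamma$ be a graph with at most $n$ vertices and independence number at most $k$. Then $\Gamma$ contains a forest $F$ with at most $12k$ vertices and maximum degree at most $8$, with the following property. Each vertex outside $F$ can be assigned to a neighbor in $F$ so that no vertex receives more than $s$ vertices, and adjacent vertices are assigned to the same component of $F$.
\end{LEM}
\begin{proof}
Start with $F$ empty. Some vertices of $F$ will be \emph{seeds}. A seed is \emph{closed} if it has degree $8$ in $F$, and \emph{full} if it has received $s$ assignments over time. Repeat the following steps as long as possible.
\begin{itemize}
\item Take an unassigned vertex outside $F$. Assign it to an adjacent seed that is neither closed nor full. If there is none, add it to $F$ as a new seed.
\item Take adjacent vertices $u,v$ outside $F$ that are assigned to seeds $x,y$ in different components, and add the path $xuvy$ to $F$. If a seed becomes closed, cancel the assignments to it.
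\end{itemize}
Let $\sigma$ be the final number of seeds. The second step occurs at most $\sigma$ times, so at most $\sigma/4$ seeds are closed. At most $n+s\sigma/4$ assignments are made, so at most $k+\sigma/4$ seeds are full. The remaining seeds are pairwise nonadjacent. Hence $\sigma\le\sigma/2+2k$, and $|V(F)|\le3\sigma\le12k$.
\end{proof}

To connect such a forest, we need connections that do not block the rows.

\begin{LEM}\label{lem:connect}
Let $\theta\ge8$ be even. Let $A,B$ be disjoint sets of size $m\theta\le n$ whose union is well-linked in $S$, and let $T_1,\dots,T_m$ partition $A$ into $\theta$-sets. Then there are an integer $\mu\gtrsim\theta$ with $1\le\mu\le\theta/4$ and disjoint trees in $S$ of maximum degree $\lesssim1$ such that
\begin{enumerate}[(i)]
\item at least $m\theta/2$ of the trees meet both $A$ and $B$;
\item for $\emptyset\ne Z\subsetneq[m]$, at least $\mu/2$ of the trees meet both $T_Z$ and $A\setminus T_Z$.
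\end{enumerate}
\end{LEM}
\begin{proof}
We use the cut-matching theorem of Khandekar, Rao, and Vazirani~\cite{KRV}. It says that if a perfect matching is given across every bisection of $A$, then some $p=O(\log^2n)$ of these matchings, with repetition, form a multigraph in which every set $A'$ with $|A'|\le|A|/2$ is left by at least $|A'|/2$ edges. We may assume $p\ge4$. We take the matchings from linkages between the two halves.

Let $G'$ be the union of these $p$ linkages and a linkage from $A$ to $B$. It has maximum degree $\lesssim1$. Put $\mu=\lceil\theta/(2p)\rceil$. For $\emptyset\ne Z\subsetneq[m]$, at least $\mu$ vertices are needed to meet all paths of $G'$ from $T_Z$ to $A\setminus T_Z$.

Attach a new leaf to every vertex of $B$. For $\emptyset\ne Z\subseteq[m]$ put $f(Z)=\theta|Z|/2+\mu$, and let $I=\{0,\dots,m\}$. Choose a minimal set $T_0$ of new leaves such that every $Z$-separation has order at least $f(Z)$, for all these $Z$. The set of all new leaves has this property, by the linkage from $A$ to $B$.

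We claim that $|T_0|\le f([m])$. Call a $Z$-separation \emph{tight} if its order is $f(Z)$. By minimality, every vertex of $T_0$ lies in the first side of a tight separation. If $(P,Q)$ and $(P',Q')$ are tight for intersecting sets $Z$ and $Z'$, then $(P\cup P',Q\cap Q')$ is tight for $Z\cup Z'$. So there are tight separations $(P_j,Q_j)$, for pairwise disjoint sets $Z_j$, such that the sets $P_j\cap Q_j$ cover $T_0$. If $Z_1=[m]$, the claim follows. Otherwise each $P_j\cap Q_j$ has at least $\mu$ vertices that are not new leaves, and so $|T_0|\le\sum_j\theta|Z_j|/2\le f([m])$.

Now apply Lemma~\ref{lem:trees}. The case $Z=[m]$ gives (i). If $y$ trees meet both $T_Z$ and $A\setminus T_Z$, then
\[f([m])+\mu=f(Z)+f([m]\setminus Z)\le2y+|T_0|,\]
which gives (ii). Finally, remove the new leaves from the trees.
\end{proof}

The random coloring in the next proof follows Cheriyan and Salavatipour~\cite{CS}.

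\begin{PROP}\label{prop:columns}
Suppose that $n\ge400k$ disjoint rows are given, and that among any $k+1$ of them some two touch. Let each row meet a subgraph $S$ exactly in one of its ends. Suppose that these ends, together with a further set $B$ of at least $n$ vertices, are well-linked in $S$. Then at least $n/8$ rows can be extended disjointly through $S$ to $B$, so that the extended rows have $t$ disjoint columns, where $1\le t\le s$ and $t\gtrsim s$. The columns use only vertices of $S$ and of the other rows.
\end{PROP}
\begin{proof}
Let $\Gamma$ be the graph on the rows in which touching rows are adjacent. Put $\theta=2\lfloor n/(100k)\rfloor$. Apply Lemma~\ref{lem:forest} repeatedly, deleting the forest each time, to get forests $F_1,\dots,F_\theta$. The remaining graph has at most $k$ components. For every $j$, each of these components is assigned within a single component of $F_j$.

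Divide the remaining components into $\theta$-sets, called \emph{groups}, discarding fewer than $\theta$ rows from each. If there are $m$ groups, then $m\theta\ge n-13k\theta\ge n/2$. Delete from $S$ the ends of all rows outside the groups, and shrink $B$ to size $m\theta$. Apply Lemma~\ref{lem:connect}, where $T_i$ is the set of ends of the $i$th group. We regard each tree as a hyperedge on the groups that it meets.

Let $t=\max(1,\lfloor\mu/(c\log n)\rfloor)$ for a large constant $c$. Color the trees independently and uniformly with $1,\dots,t$. We claim that with positive probability the following hold for every color $j$.
\begin{enumerate}[(1)]
\item The trees of color $j$ form a connected hypergraph on all the groups.
\item For each $v\in V(F_j)$, only $\lesssim1$ trees of color $j$ meet rows assigned to $v$.
\end{enumerate}
If $t=1$, then (1) follows from (ii), and (2) holds because $s\lesssim1$. Let $t>1$. At most $s$ trees meet rows assigned to $v$, and $s/t\lesssim1$, so (2) holds with high probability by Chernoff's bound. A color class stochastically dominates the union of $\lfloor(c/2)\log n\rfloor$ independent samples of rate $2/\mu$. While there are several components, (ii) shows that a sample joins any given one to another with probability at least $1/2$. So each sample multiplies the expected excess of the number of components over $1$ by at most $3/4$. Thus (1) fails for $j$ with probability at most $n^{-2}$, and the claim follows.

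In each color, select fewer than $m$ trees that still satisfy (1). At least $m\theta/2-tm\ge m\theta/4\ge n/8$ unselected trees contain a path from the end of a row to $B$. A minimal such path in each of these trees extends one row.

To build column $j$, take $F_j$ and the selected trees of color $j$, whose vertices serve as nodes. Whenever such a tree meets rows assigned to some $v\in V(F_j)$, add one of these rows to the node at its end, and join this node to $v$. By (2), all degrees are $\lesssim1$. By (1), one component contains all nodes to which extended rows are assigned. A spanning tree of this component is a column. Columns of different colors are disjoint from each other and from the extended rows.
\end{proof}

Columns will be cut into pieces by the following observation.

\begin{LEM}\label{lem:cut}
Let a tree of maximum degree $d$ have nonnegative node weights, each at most $y$, with sum at least $y$. Then its nodes can be partitioned into subtrees of weights between $y$ and $(d+1)y$.
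\end{LEM}
\begin{proof}
Take a partition into as many subtrees of weight at least $y$ as possible. In each subtree, direct every edge away from a side of weight less than $y$, and consider a sink.
\end{proof}

We come to the folding. In each round we either find a dense minor at once, or join the rows in triples with almost disjoint neighborhoods. This alternative comes from ball growing, as in Plotkin, Rao, and Smith~\cite{PRS}.

\begin{PROP}\label{prop:fold}
There is a constant $C$ with the following property. Let $r\ge2$, and suppose that $G$ contains a chain and $n$ rows as in Lemma~\ref{lem:rows}, where
\[n\ge C\bigl(k+rk^{7/9}+r\log^Cr\bigr).\]
Then $G$ has a $K_r$-model in which every branch set contains one of these rows.
\end{PROP}
\begin{proof}
Fix a large constant $c$, and replace $k$ by $\max(k,\lceil\log^cn\rceil)$. If $C$ is large in terms of $c$, we still have $n\ge3200k$ and $n\ge rk^{7/9}$. All factors hidden by $\lesssim$ below are independent of $c$, so we may assume that they are much smaller than $k^{1/1000}$.

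Apply Proposition~\ref{prop:columns} in $S_3$, and then in $S_2$ to the extended rows. After each application, delete from the next layer the vertices of $A_2$ or $A_1$ that are not ends of extended rows. Do the same for $A_4$ in $S_5$. We obtain at least $n/64$ rows, which we call \emph{initial}, running from a well-linked set of $S_1$ to a well-linked set of $S_5$. They have $t$ \emph{red} and $t$ \emph{blue} columns, where $s\lesssim t\le s$. The columns are disjoint from each other and from $S_1\cup S_5$.

Put $q=\lfloor k^{9/40}\rfloor$. It suffices to find
\begin{enumerate}
\item[($*$)] a bipartite minor of average degree at least $qt/2$ in which every branch set on one side contains an initial row.
\end{enumerate}
Indeed, average degree $d$ forces a complete minor of order $\Omega(d/\sqrt{\log d})$ \cite{Kostochka,Thomason}. Since $9/40-2/9=1/360$, this order is at least $sk^{2/9}+1\ge r+1$. Any two of its branch sets are joined by an edge of the bipartite minor, so at most one of them contains no initial row.

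Let $J=\lceil\log_{2.9}q\rceil$. Apply Lemma~\ref{lem:chain} to the ends of the rows in $S_1$, and then to the ends of the surviving rows in $S_5$. We obtain hairy chains of length $J$ and width $n_0\gtrsim n$, whose first sets are joined by $n_0$ initial rows. Denote the layers and sets of the first chain by $S_j',A_j'$, and those of the second by $S_j'',A_j'',B_j,H_j$. Define
\[n_{j+1}=\lceil n_j/13\rceil,\qquad D_0=t,\qquad D_{j+1}=\lceil2.9D_j\rceil,\qquad M=\lfloor n_0/13^J\rfloor.\]
We have $\log_{2.9}13<2.41$ and $4.41\cdot9/40<0.993$. Therefore
\begin{equation}\label{eq:M}
 n_j\ge M\ge sq^2k^{1/200}\qquad(0\le j\le J).
\end{equation}

After $j$ rounds we will have the following.
\begin{itemize}
\item There are $n_j$ disjoint rows from $A_j'$ to $A_j''$, each containing initial rows. They avoid the columns and, apart from their ends, all layers and hairs of index greater than $j$.
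\item The red columns are partitioned into at most $t+jM/J$ subtrees, the \emph{red segments}.
\item Each row $R$ has $D_j$ \emph{marks}, in distinct red segments. A mark of $R$ lies on a node to which some initial row in $R$ is attached.
\end{itemize}
For $j=0$, the segments are the red columns themselves. For $j=J$, there are at least $M$ rows and at most $2M$ red segments, and each row touches $D_J\ge qt$ of them. This gives ($*$). So let $j<J$, and put $N=n_j$, $D=D_j$ and $\delta=10^{-6}$.

\medskip\noindent
\emph{Step 1: cutting the columns.}
A node carries at most $s$ marks. Put $y=\max(s,JND/M)$, so that $y\lesssim ND/M$. Apply Lemma~\ref{lem:cut} to each red segment with at least $y$ marks. This adds at most $M/J$ segments, and now every red segment has $\lesssim ND/M$ marks. Let $F$ be the bipartite graph between rows and red segments with one edge for each mark. It has $ND\le n^2$ edges.

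Choose one initial row in each row, and weight each blue node by the number of chosen rows attached to it. By Lemma~\ref{lem:cut} and \eqref{eq:M}, the blue columns can be cut into $p\lesssim tq$ \emph{blue segments}, each of weight at most $\delta N/(4q)$. Through its chosen initial row, every row has $t$ \emph{blue neighbors} among these segments.

\medskip\noindent
\emph{Step 2: a dense minor or a partition.}
Let $\rho=O(\log n)$ satisfy $(1+\delta/2)^{\rho-1}>n^2$. Start with $Z=\emptyset$. Suppose that a ball of radius $\rho$ in $F-Z$ contains more than $\delta N$ rows. We choose $q$ of them in turn, each with at least $t/2$ blue neighbors that the previous ones do not have. This is possible because the previous blue neighbors have total weight at most $\delta Nt/4$, and so rule out at most $\delta N/2$ rows. Join the $q$ rows to the center of the ball by shortest paths. We get a connected set of at most $q\rho+1$ vertices of $F-Z$ that touches at least $qt/2$ blue segments. Add it to $Z$ and repeat.

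If we find $p$ such sets, then together with the blue segments they give ($*$). Otherwise we stop with $|Z|\lesssim sq^2$. All degrees in $F$ are $\lesssim ND/M$, so by \eqref{eq:M} at most $\delta ND/2$ edges meet $Z$.

In $F-Z$, grow a ball around any vertex until the number of edges leaving it is at most $\delta/2$ times the number inside it. This happens at radius at most $\rho$. Remove the ball and repeat. These balls, together with the single vertices of $Z$, partition $V(F)$ into \emph{classes}. Each class has at most $\delta N$ rows, and at most $\delta ND$ edges join different classes. Discard the rows that have more than $D/30$ marks outside their own class. There are at most $30\delta N$ of them.

\medskip\noindent
\emph{Step 3: joining triples.}
In $S_{j+1}''$, link the ends of the remaining rows to a set divided as equally as possible between $A_{j+1}''$ and $B_{j+1}$. Call a row \emph{outer} if it reaches $A_{j+1}''$, and \emph{inner} otherwise.

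We color the classes independently at random. The number of rows of a given set that receive a given color has variance at most $\delta N^2$. By Chebyshev's inequality, it is within $0.003N$ of its mean with probability at least $8/9$. First give each class color $1$ with probability $1/3$, and put $a=\lceil0.16N\rceil$. For some outcome there are a set $R_1$ of $a$ outer rows of color $1$ and a set of $2a$ uncolored inner rows.

In $S_{j+1}'$, link the ends of these $2a$ inner rows to the ends of $R_1$ together with $a$ vertices of $A_{j+1}'$. Let $R_2$ be the set of the $a$ inner rows joined to $R_1$, and let $R_3$ be the set of the other $a$. Give each uncolored class color $2$ or $3$ with equal probability. Since $0.08-0.003>1/13$, for some outcome at least $n_{j+1}$ rows of $R_2$ have color $2$ and at least $n_{j+1}$ rows of $R_3$ have color $3$. In the hair $H_{j+1}$, link $n_{j+1}$ rows of the first kind to $n_{j+1}$ rows of the second kind.

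We obtain $n_{j+1}$ disjoint paths from $A_{j+1}''$ to $A_{j+1}'$, which are the new rows. Each passes through old rows of colors $1$, $2$ and $3$, and these lie in different classes. Each of the three has at least $29D/30$ marks in its own class. So the new row has at least $D_{j+1}$ marks in distinct red segments, and we keep exactly that many. This completes the round.
\end{proof}

All our lower bounds come from grids and from the following construction.

\begin{LEM}\label{lem:blow}
For all positive integers $k$ and $m$, there is a graph $G$ with rank-width at most $k$, maximum degree less than $4m$, fewer than $2km^2$ edges, and $\twd(G)+1=\Omega(km)$.
\end{LEM}
\begin{proof}
Expanders provide a subcubic graph $G_0$ on $k$ vertices with $\twd(G_0)+1=\Omega(k)$. Replace each vertex by a clique of size $m$, and each edge by all edges between the two cliques. Vertices of one clique on the same side of a cut have the same neighbors across it. So every cut has rank at most $k$. In a tree-decomposition of $G$, replace each bag by the set of those cliques that it contains entirely. This gives a tree-decomposition of $G_0$, and hence $\twd(G)+1\ge m(\twd(G_0)+1)$.
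\end{proof}

\begin{THM}\label{thm:minor}
There is a constant $C$ such that, for $r\ge2$ and $k\ge1$, every graph $G$ with no $K_r$-minor and with rank-width or sim-width at most $k$ satisfies
\[\twd(G)\le C\min\bigl(rk,\;k+rk^{7/9}+r\log^Cr\bigr).\]
In particular, $\twd(G)=O(k+r^{9/2})$. For $r\ge5$, some graph with no $K_r$-minor has rank-width at most $k$ and tree-width $\Omega(k+r\sqrt k)$.
\end{THM}
\begin{proof}
Apply Lemma~\ref{lem:rows} with $n$ proportional to $\twd(G)$. Contracting the rows gives an $n$-vertex minor with independence number at most $k$. By Duchet and Meyniel~\cite{DM}, it has a complete minor of order at least $n/(2k)$. This proves the first bound, and Proposition~\ref{prop:fold} proves the second. Note also that $rk^{7/9}\le k+r^{9/2}$.

Planar grids give the lower bound $\Omega(k)$. If $r\ge3\sqrt k$, use Lemma~\ref{lem:blow} with $m=\lfloor r/(3\sqrt k)\rfloor$. The graph has fewer than $\binom r2$ edges, and so no $K_r$-minor.
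\end{proof}

\section{Graphs on surfaces}

For graphs of Euler genus $g\ge1$, the bound in \cite{FOT} is $O(\sqrt g\,(k+g))$, and degeneracy gives $O(\sqrt g\,k)$. Here counting the edges between the rows already gives the right order.

\begin{THM}\label{thm:genus}
For $g\ge0$ and $k\ge1$, the maximum tree-width of a graph with Euler genus at most $g$ and rank-width at most $k$ is $\Theta(k+\sqrt{gk})$. The same holds for sim-width.
\end{THM}
\begin{proof}
Contract the rows of Lemma~\ref{lem:rows}. The resulting $n$-vertex minor has at least $n(n-k)/(2k)$ edges by Tur\'an's theorem, and at most $3n+3g$ edges by Euler's formula. Hence $n\le7k+\sqrt{6gk}$.

For the lower bound, use a grid if $g<4k$. Otherwise use Lemma~\ref{lem:blow} with $m=\lfloor\sqrt{g/(4k)}\rfloor$, and note that the Euler genus is at most twice the number of edges.
\end{proof}

\section{Graphs with no subdivision of $H$}

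We find the branch vertices of a subdivision on the rows, and connect them through the model of Proposition~\ref{prop:fold}. The connection is provided by the following result.

\begin{PROP}[Robertson and Seymour {\cite[Section 5]{RS13}}]\label{prop:rs}
Let $Z\subseteq V(G)$, and let $G$ have a $K_r$-model with $r\ge2|Z|$. Suppose that no separation $(A,B)$ of order less than $|Z|$ has $Z\subseteq A$ and a branch set inside $B\setminus A$. Then, for every partition of $Z$ into pairs, there are disjoint paths joining the pairs.
\end{PROP}

\begin{THM}\label{thm:top}
There is a constant $C$ with the following property. Let $H$ have maximum degree $\Delta\ge1$, and let $h=|V(H)|+|E(H)|$ and $k\ge1$. If $G$ has rank-width or sim-width at most $k$ and contains no subdivision of $H$, then
\[\twd(G)\le C\bigl(\Delta k+hk^{7/9}+h\log^Ch\bigr).\]
For $H=K_r$ this gives $\twd(G)=O(rk+r^{11/2})$. If $\Delta\ge4$, then some graph with no subdivision of $H$ has rank-width at most $k$ and tree-width $\Omega(\Delta k)$.
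\end{THM}
\begin{proof}
Suppose that the upper bound fails. Then Lemma~\ref{lem:rows} gives more than $2\Delta k+2h$ rows, and Proposition~\ref{prop:fold} gives a $K_{5h}$-model in which each branch set contains a row.

Among any $2\Delta k+1$ distinguished edges, one touches at least $2\Delta$ others. So one of its ends has neighbors on $\Delta$ other rows. We can therefore choose greedily, for each $v\in V(H)$, a star with $\deg_H(v)$ leaves, so that all vertices of these stars lie on distinct rows. Let $Z$ be the set of leaves, so that $|Z|\le2h$. Let $G'$ be obtained from $G$ by deleting the centers. At least $4h\ge2|Z|$ branch sets lie in $G'$.

Suppose that a separation $(A,B)$ of $G'$ of order less than $|Z|$ has $Z\subseteq A$ and one of these branch sets inside $B\setminus A$. Then every one of them that avoids $A\cap B$ lies in $B\setminus A$. Each contains a row, so $B\setminus A$ contains a set $Z'$ of $|Z|$ vertices of $A_4$. Follow the rows from $Z$ to $A_4$, and link their ends to $Z'$ in $S_5$, avoiding the rest of $A_4$. This gives $|Z|$ disjoint paths of $G'$ from $A$ to $B\setminus A$, a contradiction.

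So Proposition~\ref{prop:rs} applies in $G'$. Pairing the leaves according to the edges of $H$ gives a subdivision of $H$ in $G$. This proves the upper bound. For $H=K_r$, use $r^2k^{7/9}\le rk+r^{11/2}$.

For the lower bound, use Lemma~\ref{lem:blow} with $m=\lfloor\Delta/4\rfloor$. The graph has maximum degree less than $\Delta$.
\end{proof}

\section{Conclusions}

Let $r\ge5$. The largest tree-width of a graph of rank-width at most $k$ with no $K_r$-minor is $\Theta(k)$ as soon as $k\ge r^{9/2}$. By the lower bound in Theorem~\ref{thm:minor}, this fails when $k=o(r^2)$. With no $K_r$ topological minor, it is $\Theta(rk)$ as soon as $k\ge r^{9/2}$.

For smaller $k$ our bounds do not match in general. We conjecture that the answer for minors is $\Theta(k+r\sqrt k)$ for all $k$, in analogy with Theorem~\ref{thm:genus}, but we have not been able to prove this. One source of loss is the folding: a round divides the number of rows by $13$, while it multiplies the number of marks on a row only by $2.9$. We have also not improved the polynomial bound of \cite{FOT} for graphs with no $K_{r,r}$ subgraph.

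\end{document}
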